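\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\DeclareMathOperator{\poly}{poly}
\newcommand{\PK}{\poly_{\mathrm{K}_{k+1}}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Polychromatic colorings of complete graphs with respect to cliques: a square-root threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
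Let $\PK(K_n)$ be the largest number of colors in an edge-coloring of $K_n$ in which every $(k+1)$-clique receives every color. If $k$ is a prime power, then $\PK(K_{k^2})=k+1$. Erd\H{o}s and Gy\'arf\'as conjectured that adding one vertex costs at least two colors. In this paper the cost is shown to be about $\sqrt k$ colors. There is a constant $c>0$ such that $\PK(K_{k^2+1})<k-c\sqrt k$ for all large $k$. In the other direction, a construction gives $\PK(K_{k^2+1})\ge k-k^{1/2+o(1)}$ whenever the next prime after $k$ is at distance $k^{o(1)}$, and $\PK(K_{k^2+1})\ge k-k^{0.77}$ for all large $k$.
\end{abstract}

\section{Introduction}

Given a family $\sH$ of subgraphs of a graph $G$, an edge-coloring of $G$ is \emph{$\sH$-polychromatic} if each color that it uses appears on each member of $\sH$. The greatest number of colors in such a coloring is the \emph{$\sH$-polychromatic number} $\poly_\sH(G)$. We study the case where $G=K_n$ and $\sH$ is the family $\mathrm{K}_{k+1}$ of all cliques on $k+1$ vertices. Thus $\PK(K_n)$ is the largest number of graphs, each with independence number at most $k$, into which $K_n$ can be decomposed.

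\subsection{Background}

Polychromatic numbers of hypercubes with respect to subcubes were studied by Alon, Krech, and Szab\'o~\cite{AKS} and by Offner~\cite{Offner}. For complete graphs, Axenovich \emph{et al.}~\cite{Ax} found the polychromatic number with respect to $1$-factors, and found it up to an additive constant for $2$-factors and Hamiltonian cycles. Goldwasser and Hansen~\cite{GH} obtained exact values for these and related families. In these results on $K_n$ the optimal colorings come, essentially, from an ordering of the vertices.

For cliques the natural colorings come from geometry. If $k$ is a prime power, color each pair of points in an affine plane of order $k$ by the direction of the line through it. Any $k+1$ points determine all $k+1$ directions, and Tur\'an's theorem shows that more colors are impossible. Hence $\PK(K_{k^2})=k+1$. Erd\H{o}s and Gy\'arf\'as~\cite{EG} conjectured that for $k\ge3$ every $k$-coloring of $K_{k^2+1}$ has $k+1$ vertices that miss a color, that is,
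\[
\PK(K_{k^2+1})\le k-1 .
\]
They proved this for $k=3$, a case also settled by Chung and Liu~\cite{CL}, and for $k=4$. Xia and Szeider~\cite{XS} recently gave a computer-assisted proof for $k=5$.

Alon, Erd\H{o}s, Gunderson, and Molloy~\cite{AEGM} considered the largest clique that must miss a color in an $r$-coloring of $K_n$. They showed that Tur\'an's theorem gives the right asymptotic answer for $r\ge\sqrt n+\Omega(n^{1/3})$, but not for $r\le(1-\eps)\sqrt n$. The problem can also be phrased in terms of the set-coloring Ramsey numbers studied by Conlon \emph{et al.}~\cite{CFHMSV}: the least $n$ with $\PK(K_n)<r$ is $R(k+1;r,r-1)$. The colorings that come from codes are those in which each color class contains $k$ cliques covering the vertices. With two or more colors these have at most $k^2$ vertices. So $\PK(K_{k^2+1})$ is the largest number of colors for which some coloring does better than every code.

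\subsection{Main Results}

We determine how far this number lies below $k$. All logarithms are natural.

\begin{theorem}\label{thm:upper}
There is a constant $c>0$ such that $\PK(K_{k^2+1})<k-c\sqrt k$ for all sufficiently large $k$.
\end{theorem}

So for large $k$ the conjecture holds with about $\sqrt k$ colors to spare, and $R(k+1;r,r-1)=k^2+1$ whenever $k$ is a large prime power and $k-c\sqrt k\le r\le k+1$. The next theorem shows that the exponent $1/2$ cannot be increased.

\begin{theorem}\label{thm:lower}
If $q$ is a sufficiently large prime, $1\le g<q$, and $k=q-g$, then
\[
\PK(K_{q^2})\ge q-\sqrt{gq}\,\log^3q .
\]
\end{theorem}

Since $q^2\ge k^2+1$, and deleting vertices keeps a coloring polychromatic, we obtain the following.

\begin{cor}\label{cor}
Let $k\to\infty$ through integers for which there is a prime in $(k,k+k^{o(1)}]$. Then
\[
\PK(K_{k^2+1})=k-k^{1/2+o(1)} .
\]
Moreover, $k-k^{0.77}\le\PK(K_{k^2+1})<k-c\sqrt k$ for all sufficiently large $k$.
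\end{cor}

The first statement applies when $k+1$ is prime. By the prime number theorem it also applies to infinitely many primes $k$, and for these one extra vertex lowers the polychromatic number from $k+1$ to $k-k^{1/2+o(1)}$. The second statement uses the theorem of Baker, Harman, and Pintz~\cite{BHP} that $[x-x^{0.525},x]$ contains a prime for all large $x$.

Theorem~\ref{thm:upper} is deduced from a result about a single graph. Write $e(X)$ and $\bar e(X)$ for the numbers of edges and non-edges inside a vertex set $X$.

\begin{theorem}\label{thm:ind}
There is a constant $\eps>0$ such that the following holds for all sufficiently large $k$. If $G$ is a graph on $n\le k^3$ vertices and every $X\subseteq V(G)$ satisfies
\begin{align}
2e(X)&\le(1+\eps)k|X|,\tag{D}\label{D}\\
\bar e(X)&\ge(k-\sqrt k)(|X|-k),\tag{M}\label{M}
\end{align}
then $G$ has an independent set of size at least $n/k$.
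\end{theorem}

Kelly and Postle~\cite{KP} gave other Brooks-type improvements of Tur\'an's bound for graphs without large cliques. The point of Theorem~\ref{thm:ind} is that the bound $n/k$ is exact, although the average degree may exceed $k$ by a constant factor and the maximum degree is unrestricted.

Section~\ref{sec:def} fixes terminology. In Section~\ref{sec:con} we construct the coloring that proves Theorem~\ref{thm:lower}. We prove Theorem~\ref{thm:ind} in Section~\ref{sec:ind} and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}.

\section{Definitions}\label{sec:def}

We write $\alpha(G)$ for the independence number of $G$, $N[v]$ for the closed neighborhood of $v$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$. A vertex is not counted among its own non-neighbors.

Let $q$ be a prime. The plane $\Fq^2$ has $q+1$ \emph{directions}. A \emph{$j$-line} is one of the $q$ lines in direction $j$, and the direction of a pair of points is that of the line through them. Put $\eta=10^{-4}$. A set $C\subseteq\Fq^2$ is \emph{thin} if
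\begin{itemize}
\item $|C|\le(1-\eta)q$, or
\item $|C\setminus\ell|\le5\eta q$ for some line $\ell$.
\end{itemize}
An event holds \emph{with high probability} if it fails with probability $q^{-\omega(1)}$. The intersection of polynomially many such events again holds with high probability. We use the usual Chernoff bounds for sums of independent indicator variables.

A \emph{system} in a graph $G$ is a family $\sF$ of disjoint vertex sets, each of which is either one vertex (a \emph{single}) or a non-adjacent pair (a \emph{double}). We identify a single with its vertex and write $V(\sF)$ for the union of the members of $\sF$. Two members are \emph{adjacent} if an edge of $G$ joins them. Put $\beta=10^{-5}$. If $\sF$ has $n_1$ singles and $n_2$ doubles, its \emph{weight} is $w(\sF)=n_1+\beta n_2$. A random family $J$ is \emph{$\lambda$-spread} if $\Pr(\sX\subseteq J)\le\lambda^{|\sX|}$ for every fixed family $\sX$.

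\section{Construction of a Polychromatic Coloring}\label{sec:con}

We start from the affine plane of order $q$ and give up a few directions. In the coloring by directions, every line in another direction is an independent set for color $j$. To destroy these sets we put edges of color $j$ into all of them. This leaves missing pairs in the monochromatic cliques, and an independent set could gain by using those pairs. We therefore confine the missing pairs of color $j$ to a small set $T_j$, and spend the abandoned directions so that using $T_j$ loses more than it gains.

\subsection{The Coloring $\varphi$}

Let $s=\sqrt{gq}\log^3q$. We may assume $s<q$, since otherwise Theorem~\ref{thm:lower} is trivial. Put
\[
\tau=\sqrt{g/q}\,\log^{0.6}q,\quad \pi=\sqrt{g/q}\,\log^{0.8}q,\quad \delta=\frac{s}{2q},\quad
p=\pi q,\quad L=\ceil{10\pi^2q},\quad \rho=\frac{\delta}{L}.
\]
Then
\begin{equation}\label{eq:par}
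g=o(p),\qquad \tau q=o(p),\qquad \rho=o(1),\qquad \rho p=\Omega(\log^{2.2}q).
\end{equation}
Make the following random choices, all independently.
\begin{itemize}
\item Put each direction into a set $S$ with probability $\delta$. A pair of points is \emph{spare} if its direction is in $S$.
\item For each direction $j$, select each $j$-line with probability $\pi$. Let $P_j$ be the union of the selected $j$-lines.
\item For each direction $j$, put each point into a set $T_j$ with probability $\tau$. Let $Z_j=P_j\cup T_j$.
\item Give each pair of points a uniformly random label in $\mathbb{Z}_L$.
\end{itemize}
Fix a linear order on the directions. Let $\Gamma_j$ be the graph formed by the pairs $e$ whose label is congruent modulo $L$ to the number of directions $i<j$ with $e\subseteq Z_i$. Whatever the first three choices are, $\Gamma_j$ contains each pair independently with probability $1/L$. So $\Gamma_j$ is independent of $S$ and of all the sets $P_i$ and $T_i$.

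A pair with direction $i$ is \emph{free} if it is spare or if both of its points lie in $T_i$. The colors of $\varphi$ are the directions outside $S$. A pair that is not free is colored by its direction. A free pair $e$ gets the color $j\notin S$ if $e\subseteq Z_j$ and $e\in\Gamma_j$. The remaining pairs are colored arbitrarily.

For each direction $j$ other than its own, a pair lies in $Z_j$ with probability at most $4\pi^2$, and these events are independent. Since $\pi^2q\ge\log^{1.6}q$, with high probability every pair lies in at most $L$ of the sets $Z_j$. Then no pair gets two colors, and $\varphi$ is well defined.

\subsection{The Spare Pairs}

We need to know that every set that is not thin contains many spare pairs. This is where we use that $q$ is prime, through the following case of a stability theorem of Sz\H{o}nyi and Weiner~\cite{SW}. For completeness we include a proof, which follows their approach and rests on the polynomial argument of Blokhuis~\cite{Bl}.

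\begin{lem}\label{lem:SW}
Let $q$ be a large prime and let $B$ be a set of at most $1.02q$ points of the projective plane $PG(2,q)$. If at most $3\eta q^2$ lines miss $B$, then some line has at most $4\eta q$ points outside $B$.
\end{lem}

\begin{proof}
Let $t_i$ be the number of lines that meet $B$ in exactly $i$ points. Counting incidences gives $|B|(q+1)\ge q^2-t_0$ and $|B|(q+1)\ge2(q^2-t_0)-t_1$. Hence $|B|\ge0.999q$ and $t_1\ge0.97q^2$. So some $z\in B$ lies on at least $0.9q$ lines that contain no other point of $B$. Take one of them as the line at infinity and take $z$ as the vertical direction. Let $(a_i,b_i)$ be the other points of $B$.

Represent the line $y=Yx+X$ by the pair $(X,Y)$. By counting coefficients, there is a nonzero polynomial $R(X,Y)$ of degree at most $0.03q$ that vanishes at all lines missing $B$. Then $R(X,Y)\prod_i(X+a_iY-b_i)$ vanishes on $\Fq^2$. If $d\le1.05q$ is its degree, it therefore equals $(X^q-X)f_0+(Y^q-Y)h_0$ with $\deg f_0,\deg h_0\le d-q$. Take the terms of degree $d$, put $Y=1$, and cancel common factors. We obtain coprime $f,h\in\Fq[X]$ of degree at most $0.05q$ such that $X^qf+h$ is nonzero and divisible by $\prod_{i\in I}(X+a_i)$, where $|I|\ge0.94q$.

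A root of $X^qf+h$ in $\Fq$ of multiplicity $\mu$ is a root of $Xf+h$. It is also a root of multiplicity at least $\mu-1$ of
\[
f'\cdot(X^qf+h)-f\cdot(X^qf+h)'=f'h-fh'.
\]
So $\prod_{i\in I}(X+a_i)$ divides $(Xf+h)(f'h-fh')$, and comparing degrees shows that this product is zero. If $Xf+h=0$, then $f$ is constant and $X^qf+h=f\cdot(X^q-X)$. The $a_i$ with $i\in I$ are then distinct, contrary to the choice of $z$. Hence $f'h=fh'$. As $f$ and $h$ are coprime and $q$ is prime, both are constant, and so the $a_i$ with $i\in I$ are all equal.

Thus some line $\ell$ contains at least $0.94q$ points of $B$. Each point of $\ell\setminus B$ lies on at least $0.9q$ lines that miss $B$, so $|\ell\setminus B|\le3\eta q^2/(0.9q)\le4\eta q$.
\end{proof}

\begin{lem}\label{lem:S}
With high probability, all of the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\delta q/2+1\le|S|\le2\delta q$.
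\item For every line $\ell$ and distinct points $z,z'\notin\ell$, at most $4\delta^2q$ points of $\ell$ form spare pairs with both $z$ and $z'$.
\item Every set $C$ that is not thin contains $\Omega(\delta|C|^2)$ spare pairs.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the Chernoff bound. For (ii), every $w\in\ell$, with at most one exception, gives two distinct directions $zw$ and $z'w$. These pairs of directions form a multigraph of maximum degree at most two, which is a union of three matchings. The number of edges of one matching that lie inside $S$ is binomial with mean at most $\delta^2q$. Since $\delta^2q\ge\frac14\log^6q$, the Chernoff bound gives (ii).

For (iii), let $D(Y)$ be the set of directions of the pairs in a point set $Y$. We have $\EE\,e^{-|D(Y)\cap S|}\le e^{-\delta|D(Y)|/2}$. By Markov's inequality and a union bound, with high probability
\begin{equation}\label{eq:dir}
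|D(Y)\cap S|\ge\tfrac12\delta|D(Y)|-|Y|\log^2q\qquad\text{for all }Y\subseteq\Fq^2 .
\end{equation}
Assume (i) and \eqref{eq:dir}, and let $C$ be a set that is not thin. If $|C|\ge(1+\eta)q$, then by convexity $C$ contains at least $\eta|C|^2/(4q)$ pairs in each direction, and we are done. So let $(1-\eta)q<|C|<(1+\eta)q$.

Call a direction $j$ \emph{rich} if at least $2\eta q$ of the $j$-lines miss $C$. Suppose there are at most $q/100$ rich directions, and add them to $C$ as points at infinity. The resulting set has at most $1.02q$ points and is missed by at most $2\eta q(q+1)+1\le3\eta q^2$ lines. The line given by Lemma~\ref{lem:SW} cannot be the line at infinity, so it contains all but at most $5\eta q$ points of $C$. This contradicts the choice of $C$. Hence more than $q/100$ directions are rich.

In a rich direction, $C$ meets at most $|C|-\eta q$ lines, so $C$ contains at least $\eta q/2$ disjoint pairs in that direction. Let $Y$ contain each point of $C$ independently with probability $q^{-1/2}$. A rich direction belongs to $D(Y)$ with probability at least $1-(1-1/q)^{\eta q/2}\ge\eta/4$. If $C$ has $m$ spare pairs, taking expectations in \eqref{eq:dir} gives
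\[
m/q\ge\EE|D(Y)\cap S|\ge\eta\delta q/800-2\sqrt q\log^2q=\Omega(\delta q).\qedhere
\]
\end{proof}

\subsection{The Coloring $\varphi$ is Polychromatic}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $S$ as in Lemma~\ref{lem:S}. There are $q+1-|S|\ge q-s$ colors. It is enough to show, for each color $j$, that with high probability every set with no pair of color $j$ has at most $q-g$ points. Let $H_j$ be the graph of spare pairs in $\Gamma_j$.

\begin{claim}\label{c:match}
With high probability, for every line $\ell$ that is not a $j$-line, $\ell\cap P_j$ contains $2g$ disjoint free pairs that belong to $\Gamma_j$.
\end{claim}
\begin{proof}
Let $i$ be the direction of $\ell$. The points of $\ell$ lie on distinct $j$-lines, so with high probability $\ell\cap P_j\cap T_i$ has size $u\ge\pi\tau q/2=\frac12g\log^{1.4}q$. All pairs in this set are free. If $\Gamma_j$ has no matching of size $2g$ there, then some $4g$ points meet all of its edges there. This has probability at most $q^{4g}\exp(-\Omega(u^2/L))$, and $u^2/L=\Omega(g\log^{1.2}q)$.
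\end{proof}

\begin{claim}\label{c:expand}
With high probability, for every line $\ell$ that is not a $j$-line and every set $Y$ disjoint from $\ell$, at least $\min\{4|Y|,p/100\}$ points of $\ell\cap P_j$ have an $H_j$-neighbor in $Y$.
\end{claim}
\begin{proof}
Let $y_0=\floor{1/(8\rho)}$, and fix $\ell$ and $Y$ with $1\le|Y|=y\le y_0$. For $w\in\ell$, let $d(w)$ be the number of spare pairs from $w$ to $Y$. By Lemma~\ref{lem:S}, $\sum_wd(w)\ge y\delta q/2$ and $\sum_w\binom{d(w)}2\le2y^2\delta^2q$. The events that $w$ lies in $P_j$ and has an $H_j$-neighbor in $Y$ are independent for $w\in\ell$. The expected number that occur is at least
\[
\pi\sum_{w\in\ell}\left(\frac{d(w)}L-\binom{d(w)}2\frac1{L^2}\right)\ge p\left(\frac{\rho y}2-2\rho^2y^2\right)\ge\frac{\rho py}4 .
\]
So fewer than $\rho py/8$ occur with probability at most $e^{-\rho py/32}$. By \eqref{eq:par}, we can take a union bound over $\ell$, $y$, and the at most $q^{2y}$ choices of $Y$. Finally, $\rho py/8\ge4y$, and $\rho py_0/8\ge p/100$, which handles the sets with more than $y_0$ points.
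\end{proof}

\begin{claim}\label{c:cont}
With high probability, every independent set of $H_j$ is contained in $F\cup C$ for some sets $F$ and $C$ such that $|F|=o(p)$, $C$ is thin, and
\begin{enumerate}[label=(\arabic*)]
\item $|C\cap T_j|\le\eta p/4$;
\item if $C$ misses at least $\eta q$ of the $j$-lines, then it misses at least $\eta p/2$ selected $j$-lines;
\item if $\ell$ is a line with $|C\setminus\ell|\le5\eta q$, then $C\setminus\ell$ meets at most $10\eta p$ selected $j$-lines.
\end{enumerate}
\end{claim}
\begin{proof}
By Lemma~\ref{lem:S}(iii) and the Chernoff bound, a set $C$ that is not thin spans $\Omega(\rho|C|^2)$ edges of $H_j$, except with probability $\exp(-\Omega(\rho|C|^2))$. Here $\rho|C|=\Omega(\log^{2.2}q)$, so with high probability this holds for all such $C$ at once. Fix $H_j$ with this property.

We use the algorithm of Kleitman and Winston~\cite{KW}. Given an independent set $I_0$, start with $F=\emptyset$ and $C=\Fq^2$. While $C$ is not thin, take a vertex $v$ of maximum degree in $H_j[C]$, breaking ties by a fixed order, and delete it from $C$. If $v\in I_0$, also add $v$ to $F$ and delete its neighbors from $C$. Throughout, $I_0\subseteq F\cup C$. Each addition to $F$ removes an $\Omega(\rho)$ fraction of $C$, so $|F|=O(\rho^{-1}\log q)=O(p/\log^{1.2}q)$. Running the algorithm with $F$ in place of $I_0$ gives the same $C$. Hence there are only $e^{o(p)}$ possible final sets $C$.

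These sets are determined by $H_j$, which is independent of $P_j$ and $T_j$. Each has at most $2q$ points, and by the Chernoff bound each violates (1), (2), or (3) with probability $e^{-\Omega(p)}$.
\end{proof}

Assume that the three claims hold, and let $I$ be a set with no pair of color $j$. The definition of $\varphi$ shows that
\begin{enumerate}[label=(\alph*)]
\item if two points of $I$ lie on one $j$-line, then both are in $T_j$;
\item $I_0=I\cap Z_j$ contains no free pair that belongs to $\Gamma_j$.
\end{enumerate}
Let $b$ be the number of selected $j$-lines that miss $I$, and let $x$ be the sum of $|I\cap m|-1$ over the $j$-lines $m$ that meet $I$. Then $|I|\le q-b+x$, so we must show that $b-x\ge g$. By (b), $I_0$ is independent in $H_j$. Take $F$ and $C$ for $I_0$ from Claim~\ref{c:cont}.

First suppose that $C$ misses at least $\eta q$ of the $j$-lines. Then $b\ge\eta p/2-|F|$. By (a), $x\le|I\cap T_j|\le\eta p/4+|F|$. Hence $b-x\ge\eta p/4-o(p)\ge g$.

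Otherwise $|C|>(1-\eta)q$, so there is a line $\ell$ with $|C\setminus\ell|\le5\eta q$, and $\ell$ is not a $j$-line. Let $Y=I_0\setminus\ell$ and $W=(\ell\cap P_j)\setminus I$. By (a), the points of $Y\setminus T_j$ lie on distinct selected $j$-lines. Therefore
\[
|Y|\le10\eta p+\eta p/4+|F|\le p/400 .
\]
By (b), Claim~\ref{c:match} gives $|W|\ge2g$ and Claim~\ref{c:expand} gives $|W|\ge4|Y|$. The $j$-line through a point of $W$ is selected, and it either misses $I$ or meets $Y$. So $b\ge|W|-|Y|$. If a $j$-line has two or more points of $I$, then by (a) all of them are in $I_0$, and at most one is on $\ell$. So $x\le|Y|$. We conclude that $b-x\ge|W|-2|Y|\ge|W|/2\ge g$.
\end{proof}

\section{Proof of Theorem \ref{thm:ind}}\label{sec:ind}

We remove near-cliques from $G$ one at a time, until Lemma~\ref{lem:dich} provides a large random independent set in what remains. We then return to the near-cliques in reverse order and add a vertex from each. Treating the sparse part first and the dense sets afterwards is familiar from the work of Molloy and Reed~\cite{MR}. The difficulty here is that a near-clique may have more than $k$ vertices, and we cannot afford to lose any. By \eqref{M}, such a set has many non-edges. We leave a matching of these behind as doubles, and their weight pays for the extra vertices.

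Throughout this section, $G$ satisfies \eqref{D} and \eqref{M}, $\gamma=\beta/18$, and $\Lambda=4\log(4/\eps)$. The constant $\eps$ is sufficiently small, and $k$ is sufficiently large in terms of $\eps$. Implicit constants depend on neither $\eps$ nor $k$.

\begin{lem}\label{lem:dich}
For every nonempty system $\sF$ in $G$, one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item There is a $(\Lambda/k)$-spread random family $J\subseteq\sF$ of pairwise non-adjacent members with $\EE|J|\ge w(\sF)/k$.
\item There are sets $K\subseteq A$ of singles of $\sF$ such that
\begin{itemize}
\item $|A|$ and $|K|$ are $(1+O(\sqrt\eps))k$;
\item $\bar e(A)$ and $e(K,V(\sF)\setminus A)$ are $O(\eps k^2)$;
\item each vertex of $A$ has at most $3\gamma k$ non-neighbors in $A$, and each single of $\sF$ outside $A$ has at least $\gamma k$ non-neighbors in $K$.
\end{itemize}
\end{enumerate}
\end{lem}

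\begin{proof}
Let $\sF$ have $n_1$ singles and $n_2$ doubles, let $\nu=n_1+n_2$, and let $F$ be the adjacency graph of $\sF$. By \eqref{D}, $2e(F)\le(1+\eps)k(n_1+2n_2)$. Repeatedly delete a vertex of $F$ whose current degree is at least $6k/5$, and let $F'$ be the graph that remains. If $h$ edges are deleted, then at most $5h/(6k)$ vertices are deleted.

In this proof, neighborhoods are taken in $F'$. For $v\in F'$, let $x_v=|N[v]|/k\le5/4$. Let $Q$ be the number of induced three-vertex paths in $F'$. Put $\psi(x)=\min\{1/x,4\}$ and
\[
\Psi=\sum_{v\in F'}\psi(x_v),\qquad \Phi=\sum_{v\in F'}(x_v-1)^2 .
\]
Give the vertices of $F'$ independent uniform labels in $[0,1]$. Go through those with label at most $\Lambda/k$ in increasing order of label, and put each into $J$ unless it has a neighbor in $J$. Then $J$ is independent and $(\Lambda/k)$-spread.

\begin{claim}\label{c:greedy}
$k\,\EE|J|\ge\Psi+Q/(1000k^2)-\eps\nu$.
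\end{claim}
\begin{proof}
If $|N[v]|=d$, the probability that $v$ is in $J$ and has the least label in $N[v]$ is
\[
\int_0^{\Lambda/k}(1-y)^{d-1}\,dy=\frac{1-(1-\Lambda/k)^d}{d}.
\]
For $d\ge k/4$ this is at least $1/d-\eps/k$, and it is decreasing in $d$. So it is always at least $(\psi(x_v)-\eps)/k$.

For an induced path $vuw$, consider the event that $w,u,v$ have increasing labels, all at most $1/k$, while all other vertices of $N[u]\cup N[v]\cup N[w]$ have labels above $1/k$. Its probability is at least $(1-1/k)^{15k/4}/(6k^3)\ge1/(1000k^3)$. In this event $w\in J$, $u\notin J$, and $v\in J$, although $v$ does not have the least label in $N[v]$. For fixed $v$ these events are disjoint, because the labels determine first $u$ and then $w$.
\end{proof}

\begin{claim}\label{c:D}
$\Psi\ge n_1-3\eps\nu+h/(3k)+\Phi/2$.
\end{claim}
\begin{proof}
On $(0,5/4]$ we have $\psi(x)\ge2-x+(x-1)^2/2$. Also,
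\[
\sum_{v\in F'}(2-x_v)\ge2\left(\nu-\frac{5h}{6k}\right)-\frac{2e(F)-2h+\nu}{k}\ge n_1-3\eps\nu+\frac h{3k}.\qedhere
\]
\end{proof}

\begin{claim}\label{c:M}
$\Psi\ge n_1+n_2/5-h/k-2Q/k^2$.
\end{claim}
\begin{proof}
Let $N[v]$ contain $a$ singles, $b$ doubles, and $m_v$ non-adjacent pairs of members. Choose a vertex of $G$ uniformly at random from each member of $N[v]$. A single and an adjacent double give a non-edge with probability at most $1/2$. So the expected number of non-edges is at most $m_v+ab/2+b^2/2\le m_v+5kb/8$. By \eqref{M}, this is at least $(k-\sqrt k)(a+b-k)$, and hence
\[
a+b/3\le k+2m_v/k .
\]
Let $F'$ have $n_1'$ singles and $n_2'$ doubles. We sum over $v$, using $\sum_vm_v=Q$, and obtain
\[
\sum_{u\text{ single}}x_u+\frac13\sum_{u\text{ double}}x_u\le n_1'+n_2'+\frac{2Q}{k^2}.
\]
On $(0,5/4]$ we have $\psi(x)\ge2-x$ and $\psi(x)\ge6/5-x/3$. Using the first bound for singles and the second for doubles gives $\Psi\ge n_1'+n_2'/5-2Q/k^2$. At most $h/k$ vertices were deleted, so the claim follows.
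\end{proof}

Average Claims~\ref{c:D} and \ref{c:M} with weights $1-10\beta$ and $10\beta$, and apply Claim~\ref{c:greedy}. This gives
\[
k\,\EE|J|\ge w(\sF)+\beta n_2+\frac h{4k}+\frac\Phi4+\frac Q{2000k^2}-4\eps\nu .
\]
Suppose that (A) fails. Then $n_2$, $h/k$, $\Phi$, and $Q/k^2$ are all $O(\eps\nu)$. In particular, $F'$ has at least $\nu/2$ vertices. Summed over $v\in F'$, the number of doubles in $N[v]$ is at most $5kn_2/4$. The number of edges of $F$ that leave $N[v]$ sums to at most $2Q+5kh/4$, where the second term counts deleted edges. By averaging, there is a vertex $v$ with $(x_v-1)^2=O(\eps)$ such that $N[v]$ has $O(\eps k)$ doubles, $O(\eps k^2)$ non-adjacent pairs, and $O(\eps k^2)$ edges of $F$ leaving it.

Let $A_0$ be the set of singles in $N[v]$. Then $|A_0|=(1+O(\sqrt\eps))k$, and both $\bar e(A_0)$ and $e(A_0,V(\sF)\setminus A_0)$ are $O(\eps k^2)$. Let $A$ be the set of singles of $\sF$ with at most $2\gamma k$ non-neighbors in $A_0$, and let $K=A\cap A_0$. The bound on $\bar e(A_0)$ gives $|A_0\setminus A|=O(\eps k)$. Each vertex of $A\setminus A_0$ has at least $k/2$ neighbors in $A_0$, so $|A\setminus A_0|=O(\eps k)$ as well. All parts of (B) follow.
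\end{proof}

The next lemma says that few vertices outside a near-clique can have many neighbors in it. For a vertex set $A$, define its \emph{defect} $\sigma(A)$ and its \emph{threshold} $\theta(A)$ by
\[
\sigma(A)=\frac{\bar e(A)}{k^2}+\max\left\{0,1-\frac{|A|}k\right\},\qquad \theta(A)=10\left(\sqrt{\sigma(A)}+k^{-1/2}\right).
\]
A vertex outside $A$ is \emph{heavy} for $A$ if it has at least $\theta(A)k$ neighbors in $A$.

\begin{lem}\label{lem:heavy}
If $\sigma(A)\le1$, then at most $2\sigma(A)k^2$ edges join $A$ to the vertices that are heavy for $A$.
\end{lem}

\begin{proof}
Write $\sigma=\sigma(A)$ and $\theta=\theta(A)$. By \eqref{M}, $|A|-k\le2\bar e(A)/k\le2\sigma k$, so $|A|-k+\sqrt k\le\theta k/5$. Let $Y$ be a set of $y\le\theta k/2$ heavy vertices. Applying \eqref{M} to $A\cup Y$ gives
\[
\bar e(A)+y|A|-e(Y,A)+y^2/2\ge(k-\sqrt k)(|A|+y-k).
\]
Hence
\[
e(Y,A)\le\sigma k^2+y(|A|-k+\sqrt k)+y^2/2\le\sigma k^2+y\theta k/2\le\sigma k^2+e(Y,A)/2 .
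\]
So $e(Y,A)\le2\sigma k^2$, and $y\le2\sigma k/\theta\le\theta k/50$. Thus there cannot be $\floor{\theta k/2}$ heavy vertices, and we may take $Y$ to be the set of all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Let $\sF_0$ be the system of all $n$ singles. If $\sF_{i-1}$ is empty or satisfies Lemma~\ref{lem:dich}(A), we stop. Otherwise, take $K_i\subseteq A_i$ from Lemma~\ref{lem:dich}(B) and let $\sigma_i=\sigma(A_i)=O(\sqrt\eps)$. \emph{Mark} every vertex outside $A_i$ that has at least $k/3$ neighbors in $A_i$. These vertices are heavy for $A_i$, so by Lemma~\ref{lem:heavy} there are at most $6\sigma_ik$ of them. Let $M_i$ be a maximal matching of non-edges in $A_i$. To obtain $\sF_i$, remove the singles of $A_i$, add the pairs of $M_i$ as doubles, and then discard every double that contains a vertex marked at this or an earlier stage. The sets $A_i$ are disjoint, so the process stops at some $\sF_t$ with $t\le2n/k$.

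The vertices of $M_i$ meet every non-edge of $A_i$, and each is in at most $3\gamma k$ of them. Hence $\beta|M_i|\ge\beta\bar e(A_i)/(6\gamma k)=3\bar e(A_i)/k$. Since $|A_i|-k\le2\bar e(A_i)/k$, we have
\[
k-|A_i|+\beta|M_i|\ge\sigma_ik .
\]
Each marked vertex causes at most one double to be discarded. Therefore
\begin{equation}\label{eq:weight}
w(\sF_t)+tk\ge n+\sum_{i=1}^t\bigl(k-|A_i|+\beta|M_i|-6\beta\sigma_ik\bigr)\ge n+\frac k2\sum_{i=1}^t\sigma_i .
\end{equation}

Let $J_0$ be the random family given by Lemma~\ref{lem:dich}(A) for $\sF_t$, with $J_0=\emptyset$ if $\sF_t$ is empty. Start with $J=J_0$ and perform the following step for $i=t,t-1,\ldots,1$. If $J$ contains a double from $M_i$, do nothing. Otherwise, consider the vertices of $K_i$ that have no neighbor in any member of $J$. If there are at least $\gamma k/2$ of them, add one to $J$ as a single, chosen uniformly at random. If there are fewer, we say that step $i$ \emph{fails}.

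The union of the final family $J$ is independent in $G$. Each step that does not fail either adds a vertex or accounts for the second vertex of a double in $J_0$. So this union has at least $|J_0|+t-f$ vertices, where $f$ is the number of steps that fail. Whatever happened earlier, a step chooses any given vertex with probability at most $2/(\gamma k)\le\Lambda/k$. Hence the final family $J$ is $(\Lambda/k)$-spread.

\begin{claim}\label{c:fail}
Step $i$ fails with probability at most $\sigma_i/4+k^{-4}$.
\end{claim}
\begin{proof}
Write $A=A_i$, $K=K_i$, $\sigma=\sigma_i$, and $\theta=\theta(A_i)$. Let $\sT$ consist of the members of $\sF_t\setminus M_i$ and the singles in $K_{i+1}\cup\cdots\cup K_t$. If step $i$ fails, the family present at that step is $J\cap\sT$. The members of $\sT$ are subsets of $V(\sF_{i-1})\setminus A$, and each vertex lies in at most two of them.

For $x\in\sT$, let $\kappa(x)k$ be the number of vertices of $K$ with a neighbor in $x$. Then
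\begin{equation}\label{eq:kappa}
\sum_{x\in\sT}\kappa(x)=O(\eps k)\qquad\text{and}\qquad\max_{x\in\sT}\kappa(x)\le\frac{|K|}k-\gamma .
\end{equation}
The first bound comes from Lemma~\ref{lem:dich}(B), as does the second for singles. A double in $\sT$ has no marked vertex, so it has $\kappa(x)<2/3$.

Call $x$ \emph{large} if it contains a vertex that is heavy for $A$, and \emph{small} otherwise. A small $x$ has $\kappa(x)\le2\theta$. For a large $x$, $\kappa(x)k$ is at most twice the number of neighbors in $A$ of one of its heavy vertices. By Lemma~\ref{lem:heavy}, the sum of $\kappa(x)$ over all large $x$ is therefore at most $8\sigma k$.

Let $\Sigma_1$ and $\Sigma_2$ be the sums of $\kappa(x)$ over the small and the large members of $J\cap\sT$, respectively. If step $i$ fails, then $\Sigma_1+\Sigma_2>|K|/k-\gamma/2$. So $\Sigma_1\ge\gamma/4$ or $\Sigma_2\ge|K|/k-3\gamma/4$.

Suppose the second inequality holds. By \eqref{eq:kappa}, the sum of $\kappa(x)\kappa(y)$ over ordered pairs of distinct large $x,y\in J\cap\sT$ is at least $\Sigma_2(\Sigma_2-\max\kappa)\ge\gamma/8$. Since $J$ is spread, this sum has expectation at most $(8\Lambda\sigma)^2$. So this case has probability at most $512\Lambda^2\sigma^2/\gamma$, which is at most $\sigma/8$ because $\Lambda^2\sigma=O(\sqrt\eps\log^2(1/\eps))$.

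For the first inequality, write $e^{\Sigma_1/(2\theta)}$ as the product over small $x$ of $1+\mathbf 1_{x\in J}(e^{\kappa(x)/(2\theta)}-1)$, and expand. Since $J$ is spread and $e^y-1\le2y$ on $[0,1]$,
\[
\EE\,e^{\Sigma_1/(2\theta)}\le\prod_{x\text{ small}}\left(1+\frac\Lambda k\cdot\frac{\kappa(x)}\theta\right)\le e^{O(\Lambda\eps)/\theta}\le e^{\gamma/(16\theta)} .
\]
As $\theta=O(\eps^{1/4})$, Markov's inequality gives
\[
\Pr(\Sigma_1\ge\gamma/4)\le e^{-\gamma/(16\theta)}\le(\theta/20)^8\le\sigma^4+k^{-4}\le\sigma/8+k^{-4}.\qedhere
\]
\end{proof}

By \eqref{eq:weight} and Claim~\ref{c:fail},
\[
\alpha(G)\ge\frac{w(\sF_t)}k+t-\sum_{i=1}^t\left(\frac{\sigma_i}4+k^{-4}\right)\ge\frac nk-\frac{2n}{k^5}>\frac{n-1}k .
\]
Since $k\alpha(G)$ is an integer, $k\alpha(G)\ge n$.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

As in the proofs of the small cases~\cite{EG,XS}, we work with the color that has the fewest edges. We pass to a subgraph of this color with minimum degree at least $k$ and verify the hypotheses of Theorem~\ref{thm:ind} there. Large sets are sparse because the color has few edges, and small sets are sparse because they must make room for the other colors. The two bounds meet at sets of size $k^{3/2}$, and this is the source of the term $\sqrt k$.

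\begin{lem}\label{lem:core}
If $G$ has $k^2+1$ vertices and $\alpha(G)\le k$, then there is a set $U$ with $|U|>k\,\alpha(G[U])$ such that $G[U]$ has minimum degree at least $k$ and
\[
2e(U)-k|U|\le2e(G)-k^2(k-1).
\]
\end{lem}

\begin{proof}
Call $(U,m)$ \emph{admissible} if $m\ge0$ is an integer, $|U|\ge mk+1$, and $\alpha(G[U])\le m$. The pair $(V(G),k)$ is admissible. Every admissible $G[U]$ has a vertex of degree at least $k$, since otherwise the greedy algorithm finds an independent set of size at least $|U|/k$. Choose an admissible pair that minimizes $2e(U)-mk(k-1)$ and, subject to this, minimizes $m$. Then $m\ge1$. Also $|U|=mk+1$, since otherwise we could delete a vertex of positive degree.

Suppose that $G[U]$ has minimum degree $a-1$, where $a\le k$. Delete the closed neighborhood of a vertex of this degree. This removes $a$ vertices and at least $\binom a2$ edges, and the resulting set is admissible with $m-1$. We can then delete $k-a$ more vertices, each of current degree at least $k$, and still have an admissible pair. In all we remove at least $\binom a2+k(k-a)\ge\binom k2$ edges, contrary to the choice of $(U,m)$. So the minimum degree is at least $k$. Finally,
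\[
2e(U)-k|U|\le2e(U)-mk(k-1)\le2e(G)-k^2(k-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\eps\le1$ from Theorem~\ref{thm:ind} and let $c=\eps/2$. Suppose that $K_{k^2+1}$ has a $\mathrm{K}_{k+1}$-polychromatic coloring with at least $k-c\sqrt k$ colors. By merging colors, we may assume that there are exactly $r=\ceil{k-c\sqrt k}$. Each color class has independence number at most $k$. Let $G$ be a class with the fewest edges, and take $U$ from Lemma~\ref{lem:core}. Since $2e(G)\le k^2(k^2+1)/r$,
\begin{equation}\label{eq:excess}
\sum_{v\in U}\bigl(\deg_{G[U]}(v)-k\bigr)\le k^2\left(\frac{k^2+1}r-k+1\right)\le2ck^{5/2},
\end{equation}
and every term on the left is nonnegative.

Let $X\subseteq U$. Each of the other $r-1\ge k-\sqrt k$ colors has at least $|X|-k$ edges in $X$, since deleting one end of each of its edges leaves an independent set. This gives \eqref{M}.

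If $|X|\ge k^{3/2}$, then \eqref{eq:excess} gives $2e(X)\le k|X|+2ck^{5/2}\le(1+\eps)k|X|$. Now let $|X|<k^{3/2}$. By Tur\'an's theorem, each of the other colors has average degree at least $|X|/k-1$ in $X$. So the average degree of $G[X]$ is at most
\[
|X|-1-(r-1)\left(\frac{|X|}k-1\right)=r-2+\frac{(k-r+1)|X|}k\le k+(c\sqrt k+1)\sqrt k\le(1+\eps)k .
\]
This gives \eqref{D}. Theorem~\ref{thm:ind} now shows that $\alpha(G[U])\ge|U|/k$, contrary to the choice of $U$.
\end{proof}

\section{Closing Remarks}

The constant $c$ in Theorem~\ref{thm:upper} is very small, and the theorem applies only to very large $k$. In particular, we do not settle the conjecture of Erd\H{o}s and Gy\'arf\'as for every $k\ge3$.

When $k+1$ is prime, our bounds on $k-\PK(K_{k^2+1})$ differ by a factor of $O(\log^3k)$, and we do not know whether some logarithmic factor is needed. For general $k$ the lower bound in Corollary~\ref{cor} is limited only by what is known about gaps between primes. Under Cram\'er's conjecture, the first statement of the corollary holds for all $k$.

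Theorem~\ref{thm:lower} suggests that $k-\PK(K_n)$ is $(n-k^2)^{1/2}$, up to logarithmic factors, when $k\le n-k^2\le k^2/\log^7k$. Theorems~\ref{thm:upper} and \ref{thm:lower} confirm this at the lower end of the range for $k+1$ prime. The rest of the range remains open.

\end{document}
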